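# Lattice thermodynamics and the PNJL model: exact matching at finite chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which equations of state the mean-field Polyakov–Nambu–Jona-Lasinio (PNJL) model can produce at finite quark chemical potential $\mu$. A given pressure is reproduced to all orders in $\mu$, by a stable solution with a $\mu$-independent, $Z(3)$ symmetric Polyakov loop potential, if and only if its quark number susceptibility is below that of the NJL model. The potential is constructed explicitly. On finite intervals of real $\mu$ we derive a necessary and sufficient criterion for matching the pressure and the chiral condensate together. In the chirally restored phase the problem is solved in closed form up to $\mu_B/T=6$. Including the isospin chemical potential makes the potential unique. All results are analytic.

PACS: 12.38.Aw, 12.38.Mh

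## 1 Introduction

Lattice QCD now provides detailed information on matter at non-zero baryon density. The early Taylor expansions of the pressure [1] have been carried to eighth order [2], high-order cumulants have been extrapolated to the continuum [3], and resummations extend the accessible range of chemical potentials [4].

The PNJL model [5–7] interprets such data in terms of quarks coupled to the chiral condensate and the Polyakov loop. Ratti, Thaler and Weise [7] fixed its Polyakov loop potential in the pure gauge theory and found approximate agreement with the two-flavour lattice pressure and density up to $\mu\simeq T_c$. The potential has since been refined through the Haar measure [8,9], Polyakov loop susceptibilities [10], the back-reaction of quarks [11,12] and fits to the continuum pressure [13]. Recent work infers a medium-dependent coupling from the lattice condensate and compares Taylor coefficients through sixth order in magnetic fields [14]. Deviations remain in these comparisons, for example in the fourth baryon cumulant at high temperature [13]. A fit cannot tell whether they come from the ansatz for the potential or from the model itself.

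In this paper we decide this question by solving the inverse problem: the equation of state is given and the potential is unknown. The quark sector of Ref. [7] is kept as it is. We replace approximate agreement in a few Taylor coefficients by exact agreement in all of them, and find the precise conditions under which this is possible.

The closest earlier work known to us is that of Andersen, Brauner and Naylor [15], who extracted a $\mu$-dependent scale in the potential from two-colour Polyakov loop data. Explicit $\mu$ dependence generates density that is not carried by quarks, and we do not use it. That a pure gauge fit leaves Polyakov loop fluctuations undetermined was stressed in Refs. [10,16], and the sensitivity of flavour correlations to the potential was found in Refs. [9,17]. Reconstructing a potential from its output is familiar from density functional theory [18] and holography [19].

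Section 2 sets up the model. Section 3 fixes the potential to all orders in $\mu$, and Section 4 treats finite intervals of $\mu$. Section 5 relates the conditions to lattice observables and proves uniqueness.

## 2 The PNJL model

The temperature is fixed and is not displayed. Subscripts $m,\phi,\delta,\mu$ denote partial derivatives. The thermodynamic potential of Ref. [7] is

$$\Omega=\mathcal U(\Phi,\bar\Phi)+V(m)-P(m,\Phi,\bar\Phi;\mu),\tag{1}$$

with

$$V=\frac{(m-m_0)^2}{2G}-6N_f\int_{|\vec p|<\Lambda}\frac{d^3p}{(2\pi)^3}\sqrt{\vec p^{\,2}+m^2},$$

$$P=c\int_m^\infty dE\,\rho(E)\left[\ln D\big(e^{-(E-\mu)/T}\big)+\ln\bar D\big(e^{-(E+\mu)/T}\big)\right].\tag{2}$$

Here $c=N_fT/\pi^2$, $\rho=|E|\sqrt{E^2-m^2}$, and

$$D(x)=1+3\Phi x+3\bar\Phi x^2+x^3,\qquad \bar D(x)=x^3D(1/x).$$

The pressure is $p=-\Omega$ at a stationary point, and the condensate is $(m_0-m)/G$. We write

$$\Phi=\phi-\delta,\qquad\bar\Phi=\phi+\delta,$$

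and consider real $(\phi,\delta)\ne(0,0)$ with $D(x)>0$ for all $x>0$. Charge conjugation reverses $\delta$ and $\mu$.

A potential is *admissible* if it is independent of $\mu$ and $m$, real-analytic near the solution, even in $\delta$, and $Z(3)$ invariant. A real curve avoiding the origin is disjoint from its two $Z(3)$ images. A potential constructed near such a curve can therefore always be defined near the images by symmetry.

At real $\mu$ the solution is a saddle in $(\phi,\delta)$, because the integration contour runs along imaginary $\delta$ [20,21]. We call it *stable* if

$$\Omega_{mm}>0,\qquad S\equiv\Omega_{\phi\phi}-\frac{\Omega_{m\phi}^2}{\Omega_{mm}}>0,\qquad\Omega_{\delta\delta}<0.\tag{3}$$

This is the condition for absolute convergence of the Gaussian integral over real fluctuations of $m,\phi$ and imaginary fluctuations of $\delta$. At $\mu=0$ it describes an ordinary local minimum.

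We need the signs of several derivatives of $P$. With $x=e^{-\epsilon/T}$, define

$$k(\epsilon)=\frac{3(x+x^2)}{D(x)},\qquad h(\epsilon)=\frac{3(x^2-x)}{D(x)}.$$

The relation between $\bar D$ and $D$ turns antiquarks into states of negative energy, so that

$$P_\phi=c\int_{|E|>m}\!dE\,\rho\,k(E-\mu),\qquad P_\delta=c\int_{|E|>m}\!dE\,\rho\,h(E-\mu).\tag{4}$$

Integration by parts shows that a $\mu$ derivative replaces $\rho$ by $\rho'=d\rho/dE$, which has the sign of $E$.

Now take $\delta=0$, $\phi\ge0$ and $m>0$. Then $k=3/[2\cosh(\epsilon/T)-1+3\phi]$ is even and decreases with $|\epsilon|$, while $h$ has the sign of $-\epsilon$. The function $\ell(\epsilon)=\ln D(e^{-\epsilon/T})$ is strictly convex, since $D$ has non-negative coefficients. Moreover $\rho$ decreases with $m$, and

$$P_\mu=c\int_m^\infty dE\,\rho\,[\ell'(E+\mu)-\ell'(E-\mu)],\qquad P_{\mu\phi}=c\int_m^\infty dE\,\rho'\,[k(E-\mu)-k(E+\mu)].$$

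These formulas and (4) give

$$\begin{aligned}&P_\phi>0>P_{m\phi}&&\text{for all }\mu,\\&P_{\mu\phi}>0>P_{\mu m}&&\text{for }\mu>0,\\&P_{\mu\mu\phi}>0>P_{\mu\mu m},\quad P_{\mu\delta}<0&&\text{for }\mu=0.\end{aligned}\tag{5}$$

At $\mu=0$, let $\chi_q=p''(0)$ and $\chi_I=P_{\mu\mu}$. For two flavours, $\chi_I$ is the isospin susceptibility of the model. By charge conjugation only $\delta$ responds linearly to $\mu$, according to $\Omega_{\delta\delta}\,\delta'(0)=P_{\mu\delta}$. Differentiating $p'=P_\mu$ gives the usual response formula

$$\chi_q=\chi_I+\frac{P_{\mu\delta}^2}{\Omega_{\delta\delta}}.\tag{6}$$

Every stable solution thus has $\chi_q<\chi_I$.

## 3 Parameter fixing

### 3.1 Polyakov loop effective potential

The pure gauge pressure and Polyakov loop probe only the line $\Phi=\bar\Phi$. The combination

$$q=\bar\Phi^3-\Phi^3=6\phi^2\delta+2\delta^3$$

is $Z(3)$ invariant and vanishes on this line. We therefore consider

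$$\mathcal U=\mathcal U^0+w\,F(q),\qquad F(q)=\sum_{j\ge1}f_j\,q^{2j}.\tag{7}$$

Here $\mathcal U^0$ is any admissible potential, such as that of Ref. [7], and $w$ is a polynomial with the same symmetries. One may take $w=1$. Let $\Omega^0$ be (1) with $\mathcal U=\mathcal U^0$. Suppose that at $\mu=0$ it has a stationary point $X_*=(m_*,\phi_*,0)$, with $m_*,\phi_*>0$ and $w_*\equiv w(X_*)\neq0$, which obeys the first two conditions in (3).

**Result 1.** *Let $p(\mu)$ be even and analytic near $\mu=0$, with $p(0)=-\Omega^0(X_*)$. There is an analytic $F$ for which (7) has a stable solution through $X_*$, with pressure exactly $p(\mu)$ near $\mu=0$, if and only if $p''(0)<\chi_I$. This $F$ is unique.*

If $p(0)$ has a different value, the statement applies to the pressure difference and the density, the two quantities compared in Ref. [7].

Necessity is Eq. (6). For sufficiency, treat the values $u=F(q)$ and $\lambda=F'(q)$ as independent unknowns. With $X=(m,\phi,\delta)$, we require

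$$\nabla\Omega^0+u\nabla w+\lambda w\nabla q=0,\qquad P_\mu=p'(\mu),\qquad\Omega^0+wu=-p(\mu).\tag{8}$$

These are five equations for $(X,u,\lambda)$, and $(X_*,0,0)$ solves them at $\mu=0$.

The Jacobian at this point splits into two blocks under charge conjugation. The block of $(m,\phi,u)$ has determinant $\pm w_*\Omega_{mm}S$. The block of $(\delta,\lambda)$ is

$$\begin{pmatrix}\Omega^0_{\delta\delta}&6w_*\phi_*^2\\P_{\mu\delta}&0\end{pmatrix}.$$

Both are invertible, by (3) and (5). The implicit function theorem gives a unique analytic solution. By uniqueness, $m,\phi,u$ are even in $\mu$ and $\delta,\lambda$ are odd.

Differentiating the density equation at $\mu=0$ gives

$$\delta'(0)=\frac{\chi_I-\chi_q}{|P_{\mu\delta}|}>0,\qquad q_1\equiv q'(0)=6\phi_*^2\,\delta'(0)>0.\tag{9}$$

We can therefore invert $q(\mu)$ and define the even analytic function $F(q)=u(\mu(q))$.

It remains to check that $F'=\lambda$. Differentiate the last equation of (8) along the solution and insert the other two. The result is $w\,(u'-\lambda q')=0$, as required. Hence (8) states that $X(\mu)$ is stationary for the potential (7), with pressure $p$.

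The added term does not change $\Omega_{mm}$ or $S$ at $X_*$, and (6) gives $\Omega_{\delta\delta}<0$. The solution is thus stable near $\mu=0$. Any other $F$ with these properties would give a second solution of (8), which proves uniqueness.

The coefficients of $F$ follow recursively. Equation (6) yields

$$f_1=-\frac{1}{72\,w_*\phi_*^4}\left[\frac{P_{\mu\delta}^2}{\chi_I-\chi_q}+\Omega^0_{\delta\delta}\right].\tag{10}$$

For $j\ge2$, stationarity implies $\partial p/\partial f_j=-wq^{2j}=-w_*q_1^{2j}\mu^{2j}+\dots$, and $q_1$ does not depend on $f_j$. Let $p_{2j}$ be the required coefficient of $\mu^{2j}$, and $\tilde p_{2j}$ the one obtained with $f_1,\dots,f_{j-1}$ alone. Then

$$f_j=\frac{\tilde p_{2j}-p_{2j}}{w_*q_1^{2j}}.\tag{11}$$

Each new lattice coefficient fixes one new parameter linearly and leaves the earlier ones intact. The series for $F$ converges and the Hessian is non-degenerate, so the pressures of the truncated models converge to $p$ on a fixed neighbourhood of $\mu=0$.

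The correction leaves the zero-density pressure, condensate and Polyakov loop unchanged. It can also preserve the pure gauge susceptibilities fitted in Ref. [10]. If $\phi_g\ge0$ is the pure gauge minimum, choose $w=\Phi\bar\Phi-\phi_g^2$, so that $wF$ vanishes there to third order. This choice is allowed because $\mathcal U^0_\phi(\phi_*)=P_\phi>0$ forces $\phi_*\ne\phi_g$.

The construction is analytic in $T$ when its input is, so the changes of the entropy and energy densities with $\mu$ are matched as well. It also applies to $2+1$ flavours at a common chemical potential. In that case $m$ becomes a vector of masses, and $P_{\mu\delta}$ is a sum of negative terms.

### 3.2 NJL sector

We now allow $\mathcal U^0$ to vary, keeping $G$, $\Lambda$ and $m_0>0$ fixed. At $\mu=\delta=0$, let $m(\phi)$ be the largest absolute minimizer of $V-P$. It is positive, since the only term odd in $m$ is $-m_0m/G$. At $\phi=1$ one recovers the NJL model, whose susceptibility we call $\chi_{\rm NJL}$. A zero-density solution is *regular* if $0<\phi_*<1$ and $m_*$ is an absolute minimizer at $\phi_*$.

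**Result 2.** *An even analytic function $p(\mu)$ is, near $\mu=0$, the pressure of a stable, regular PNJL solution for some admissible potential if and only if*

$$p''(0)<\chi_{\rm NJL}.\tag{12}$$

*There is no condition on $p(0)$ or on any higher cumulant.*

Take $\phi_1<\phi_2$, with minimizers $m_1,m_2$. Adding their two minimality inequalities gives

$$P(m_2,\phi_2)-P(m_1,\phi_2)-P(m_2,\phi_1)+P(m_1,\phi_1)\ge0.$$

Since $P_{m\phi}<0$, this forces $m_2\le m_1$. By (5), $\chi_I$ then increases strictly with $\phi$. Hence $\chi_q<\chi_I<\chi_{\rm NJL}$, which proves necessity.

For the converse, limits of minimizers are minimizers, so $m(\phi)\to m(1)$ and $\chi_I\to\chi_{\rm NJL}$ as $\phi\uparrow1$. The monotone function $m(\phi)$ is differentiable almost everywhere. At such points the gap equation gives $\Omega_{mm}\,dm/d\phi=P_{m\phi}\ne0$, and so $\Omega_{mm}>0$. Choose one of them, $\phi_*$, with $\chi_I>p''(0)$, and set

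$$\mathcal U^0=\big[P-V\big]_*-p(0)+\frac{[P_\phi]_*}{2\phi_*}\,(\Phi\bar\Phi-\phi_*^2)+K\,(\Phi\bar\Phi-\phi_*^2)^2 .$$

Then $X_*$ is stationary with pressure $p(0)$, and $S>0$ for large $K$. Result 1 completes the argument.

## 4 Results at finite $T$ and $\mu$

We turn to a finite interval $I=[-\mu_1,\mu_1]$ on which $p$ is even and analytic. Consider an analytic trajectory $X(\mu)$, with $m,\phi$ even and $\delta$ odd. We assume that $z(\mu)=(\phi,\delta)$ traces a simple curve with $z'\ne0$. Define

$$B=P_{\mu m}m'+P_{\mu\phi}\phi'-P_{\mu\delta}\delta'-\frac{(\Omega_{mm}m'-P_{m\phi}\phi')^2}{\Omega_{mm}}.\tag{13}$$

Neither $B$ nor $\Omega_{mm}=V_{mm}-P_{mm}$ involves the potential.

**Result 3.** *The trajectory is a stable solution with pressure $p$, for some admissible potential, if and only if throughout $I$*

$$V_m=P_m,\qquad P_\mu=p'(\mu),\tag{14}$$

$$\Omega_{mm}>0,\qquad B>0.\tag{15}$$

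Equations (14) are clearly necessary. Differentiating the three field equations gives $\sum_j\Omega_{ij}X_j'=P_{\mu i}$. Multiply these by $m'$, $\phi'$ and $-\delta'$ and add them. The terms with $\Omega_{m\delta}$ and $\Omega_{\phi\delta}$ cancel, leaving

$$B=S\,\phi'^2-\Omega_{\delta\delta}\,\delta'^2.\tag{16}$$

Stability therefore implies (15).

Conversely, let $e=(\delta',-\phi')/|z'|$ be the unit normal. Use $(\mu,y)\mapsto z(\mu)+y\,e(\mu)$ as analytic coordinates near the curve, and define

$$\mathcal U=\big[P-V-p\big](\mu)+y\,\big[e\cdot\nabla_zP\big](\mu)+\tfrac12K(\mu)\,y^2,\tag{17}$$

with the brackets evaluated on the trajectory. Here $\mu$ is only a coordinate on the $(\phi,\delta)$ plane, so $\mathcal U$ has no dependence on the external chemical potential.

On the curve, the normal derivatives of $\mathcal U$ and $P$ agree by construction. The tangential derivatives agree by (14). The trajectory is thus stationary, with pressure $p$.

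Let $S^0$ and $\Omega^0_{\delta\delta}$ now denote the values at $K=0$. The last term of (17) adds $Ke_\phi^2$ to $S$ and $Ke_\delta^2$ to $\Omega_{\delta\delta}$, where $e_\phi,e_\delta$ are the components of $e$. Choosing $K=-(S^0+\Omega^0_{\delta\delta})$ and using (16), we obtain

$$S=-\Omega_{\delta\delta}=B/|z'|^2>0.$$

Charge conjugation acts as $(\mu,y)\to(-\mu,y)$, and all three coefficients in (17) are even. The potential is therefore admissible, which proves Result 3.

*Pressure and condensate together.* Prescribing the condensate fixes $m(\mu)$, and (14) becomes two equations for $\phi$ and $\delta$. Suppose that $m(0)>0$ solves the gap equation for some $\phi_*>0$, with $\Omega_{mm}>0$. The Jacobian at $\mu=0$ is ${\rm diag}(-P_{m\phi},P_{\mu\delta})$, which is invertible, and $B(0)=\chi_I-\chi_q$. The single inequality $\chi_q<\chi_I$ therefore allows both observables to be matched to all orders in $\mu$.

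*Massive quarks.* The criterion holds whenever the real Polyakov loop inferred from the density grows with $\mu$.

**Result 4.** *Let $m_0>0$. Suppose that (14) has an analytic solution on $I$ with $\delta=0$, $m>0$, $\phi>0$, $\Omega_{mm}>0$, and $\phi'>0$ for $\mu>0$. Then $p$ is the pressure of a stable solution on all of $I$.*

Set $g=P_{\mu\phi}+P_{m\phi}P_{\mu m}/\Omega_{mm}$. By (5), $g/\mu$ is positive on $I$, including at $\mu=0$. Put $\delta=\eta\mu$ and divide the second equation of (14) by $\mu$. At $\eta=0$ the Jacobian with respect to $(m,\phi)$ is $\Omega_{mm}g/\mu>0$. An analytic solution therefore persists on $I$ for small $\eta>0$, and its curve is simple because $\delta'=\eta$.

At $\eta=0$, the derivative of the gap equation reduces (13) to $B=g\phi'$, which is positive for $\mu\neq0$. Near $\mu=0$ the correction is $\eta\,[\,|P_{\mu\delta}|+o(1)]$, which is also positive. Thus $B>0$ on $I$ for small $\eta$, and Result 3 applies.

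*Chirally restored phase.* Take $m_0=m=0$. Since $\Omega$ is even in $m$, the mixed derivatives with $m$ vanish and Result 3 holds unchanged. Let $p_{SB}(\mu)$ be the pressure of free massless quarks, so that

$$p_{SB}''=N_f\,(T^2+3\mu^2/\pi^2).$$

Define $T_\chi$ by $N_fT_\chi^2/2=3N_f\Lambda^2/(2\pi^2)-1/G$. The values of $G$ and $\Lambda$ in Ref. [7] give $T_\chi\simeq172$ MeV.

**Result 5.** *Let $T>T_\chi$ and $\mu_1\le2T$. Every even analytic $p$ with $0\le p''<p_{SB}''$ on $I$ is the pressure of a stable solution on all of $I$. The potential is given by Eq. (20).*

Following Ref. [21], write the eigenvalues of the Polyakov loop as $e^{r\pm i\theta}$ and $e^{-2r}$, with $0\le\theta<\pi$. Then $D>0$ and

$$\delta=\tfrac23\sinh r\,(\cosh r-\cos\theta).$$

Each colour and flavour contributes $T^4[7\pi^2/180+\zeta^2/6+\zeta^4/(12\pi^2)]$ to $P$, with $\zeta=\mu/T+r\pm i\theta$ or $\zeta=\mu/T-2r$. Summing over them gives

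$$P=p_{SB}(\mu)+R(a)-\tfrac12a\mu^2-b\mu,\tag{18}$$

where

$$a=\frac{2N_fT^2}{\pi^2}(\theta^2-3r^2),\qquad b=\frac{2N_fT^3}{\pi^2}\,r(r^2+\theta^2),\qquad R=-\frac{\pi^2T^2a}{6}+\frac{\pi^2a^2}{24N_f}.$$

Being coefficients of $P$, both $a$ and $b$ are analytic in $\Phi,\bar\Phi$.

Choose $0<\theta_0<2\pi/3$ so small that $a_0=2N_fT^2\theta_0^2/\pi^2$ is less than both $N_f(T^2-T_\chi^2)$ and $\min_I(p_{SB}''-p'')$. The function

$$d(\mu)=p_{SB}-p-\tfrac12a_0\mu^2$$

then has $d''>0$. We take the trajectory

$$a=a_0,\qquad b=d'(\mu),\tag{19}$$

which satisfies (14).

This trajectory stays in the range $\theta<\pi$. On it, $\theta^2=\theta_0^2+3r^2$ and $b=2N_fT^3r(4r^2+\theta_0^2)/\pi^2$. As $\theta\to\pi$, $b$ rises to

$$\frac{2N_fT^3}{3\sqrt3\,\pi^2}\sqrt{\pi^2-\theta_0^2}\,(4\pi^2-\theta_0^2)>3.2\,N_fT^3.$$

For $0\le\mu\le2T$ we need only $0\le b\le p_{SB}'(2T)<2.82\,N_fT^3$. Since $r'>0$, also $\delta'>0$, so the curve is simple. It avoids the origin because $\phi(0)=(1+2\cos\theta_0)/3>0$.

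Next we verify (15). At $m=0$, integration by parts in (2) gives $P_{mm}=-P_{\mu\mu}/2$. Hence

$$\Omega_{mm}=\tfrac12\big(p_{SB}''-a_0-N_fT_\chi^2\big)>0.$$

To check $B$, it suffices to take $\mu\ge0$, where $\delta\ge0$. For $0<x<1$ we have $\bar D-D=6\delta x(1-x)\ge0$. It follows that $k(\epsilon)\ge k(-\epsilon)>0$ and $-h(\epsilon)\ge h(-\epsilon)>0$ for $\epsilon>0$. Integrating over all $\epsilon$,

$$\int k>0,\qquad\int\epsilon k\ge0,\qquad\int h\le0,\qquad\int\epsilon h<0.$$

With $\rho'=2E$, Eq. (4) gives

$$P_{\mu\phi}=2c\int(\mu+\epsilon)k\ge0,\qquad P_{\mu\delta}=2c\int(\mu+\epsilon)h<0.$$

Constancy of $a$ means $\phi'\int k+\delta'\int h=0$, so $\phi'\ge0$. Therefore $B=P_{\mu\phi}\phi'-P_{\mu\delta}\delta'>0$.

The potential is a Legendre transform. Let $\mu(b)$ be the inverse of $d'$, and $d^*(b)=b\mu(b)-d(\mu(b))$. Then

$$\mathcal U=R(a)-V(0)-d^*(b)-\tfrac12(a-a_0)\,\mu(b)^2+\tfrac12K(b)(a-a_0)^2.\tag{20}$$

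Substitution in (18) confirms that (19) is stationary with pressure $p$. The last term affects only the curvature normal to the curve and is fixed as after Eq. (17). This proves Result 5.

As an example, first-order perturbation theory multiplies the $\mu$-dependent part of $p_{SB}$ by $1-2\alpha_s/\pi$ [22]. For $0<\alpha_s<\pi/2$, Eq. (20) reproduces this exactly. It would be impossible with the common simplification $\Phi=\bar\Phi$. In that case $b=0$, and $p-p_{SB}$ is a maximum of functions linear in $\mu^2$, so the $\mu^4$ coefficient cannot fall below its free value.

## 5 Comparison with Lattice QCD

Condition (12) holds for QCD at both ends of the temperature range. At low $T$, the susceptibility is suppressed by $e^{-M_N/T}$, compared with $e^{-m/T}$ and $m=325$ MeV in the NJL model. At high $T$, its relative deficit from the free value is $2\alpha_s/\pi$, compared with $O(m^2/T^2)$. Near $T_c$, the excess NJL density found in Ref. [7] points the same way. We have not tested (12) numerically at intermediate temperatures.

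For two flavours, set $\mu_{u,d}=\mu\pm\nu$. Then $\chi_q-\chi_I=4\chi_{ud}$. On the lattice, $\chi_{ud}$ is proportional to $\langle(\partial_\mu\ln\det M)^2\rangle$, where $M$ is the one-flavour fermion matrix. This derivative is purely imaginary at $\mu=0$, so $\chi_{ud}\le0$ [1]. Once the model matches the QCD value of $\chi_I$, *QCD itself supplies the inequality needed in Result 1*, provided $\chi_{ud}\ne0$. Equation (9) then gives, for every potential that reproduces the data,

$$\bar\Phi-\Phi=-\frac{8\chi_{ud}}{|P_{\mu\delta}|}\,\mu+O(\mu^3).\tag{21}$$

The full dependence on $\nu$ removes all remaining freedom. Now $P$ is the average of (2) at $\mu\pm\nu$, and is analytic in $t=\nu^2$. Let $Q(z;t,\mu)$ be $P-V$ with $m$ eliminated by the gap equation.

Let $p(t,\mu)$ be analytic near the origin and even in $\mu$. Suppose that $2p_t(0,0)$ equals the model's $\chi_I$ at a regular point $X_*$ with $\Omega_{mm}>0$. By Section 3.2 there is at most one such $\phi_*$. Define

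$$\Delta_4=12\,(p_{tt}-Q_{tt})\big|_*,$$

the excess of the fourth isospin cumulant over its value at fixed Polyakov loop.

**Result 6.** *A stable PNJL solution through $X_*$ reproduces $p(t,\mu)$ near the origin if and only if $\chi_{ud}<0$ and $\Delta_4>0$. The potential is then unique near $X_*$, and*

$$\Omega_{\delta\delta}=\frac{P_{\mu\delta}^2}{4\chi_{ud}},\qquad S=\frac{3}{\Delta_4}\left(\frac{d\chi_I}{d\phi}\right)^2.\tag{22}$$

Write $v=(t,\mu)$. Any potential that reproduces $p$ must give $Q_v(z;v)=p_v(v)$. The Jacobian of these two equations at the origin is

$$J=Q_{vz}={\rm diag}\left(\tfrac12\,d\chi_I/d\phi,\;P_{\mu\delta}\right).$$

It is invertible by (5), since $dm/d\phi=P_{m\phi}/\Omega_{mm}<0$. The data therefore determine $z(v)$, and

$$J\,z_v=p_{vv}-Q_{vv}={\rm diag}\,(\Delta_4/12,\;4\chi_{ud}).$$

Differentiating the field equations gives ${\rm diag}(S,\Omega_{\delta\delta})\,z_v=J$. Together these relations yield (22) and the necessity of both signs.

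If the signs hold, $z(v)$ is locally invertible, and the potential must be

$$\mathcal U(z)=Q\big(z;v(z)\big)-p\big(v(z)\big).\tag{23}$$

This is a generalized Legendre transform, of the kind used in optimal transport [23]. It is even in $\delta$ by charge conjugation. Since $Q_v=p_v$, its gradient is $Q_z$. Thus $z(v)$ is stationary with pressure $p$, and it is stable by (22).

The condition $\Delta_4>0$ is a real restriction. For $m=0$, $Q$ has the free $\nu^4$ coefficient, so the first-order perturbative pressure has $\Delta_4<0$. At weak coupling the massless model can match the dependence on $\mu$, but not the dependence on $\mu$ and $\nu$ together.

## 6 Summary and conclusions

We have solved the inverse problem of the mean-field PNJL model. The approximate agreement with lattice thermodynamics found in Ref. [7] can be made exact to all orders in $\mu$, with the same quark sector and without explicit $\mu$ dependence in the potential. The only obstruction is the bound $\chi_q<\chi_{\rm NJL}$. Under the stronger bound $\chi_q<\chi_I$, any existing parametrization can be corrected through Eqs. (10) and (11) without changing its zero-density pressure or order parameters. Results 3–5 extend the matching to finite intervals of real $\mu$.

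It follows that, when (12) holds, discrepancies in baryon cumulants at a given temperature come from the choice of potential. Likewise, the rapid convergence of the Taylor series observed in Ref. [7] belongs to the particular potential used there, since arbitrary analytic pressures can be realized. Tests of the model itself require further observables. Once the density and the condensate are matched, Eq. (14) fixes $\Phi$, $\bar\Phi$ and the isospin susceptibility at finite $\mu$, independently of the potential.

The matched pressure is an input, so the construction does not predict the equation of state beyond the data. Stability has been established in the local sense of Eq. (3). The potentials are determined only near the solution, and we make no claim about distant saddles or first-order transitions. Nor need the reconstructed $\Phi$ equal the renormalized lattice Polyakov loop. Evaluating Eqs. (10), (11) and (23) with continuum data is the natural next step.
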